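\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}

\title{A beta integral method for solvable and\\ very symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On donne une démonstration courte du théorème de Rouvière et Torossian sur la
convolution des distributions invariantes des espaces symétriques résolubles ou
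très symétriques. Elle repose sur une seule équation fuchsienne et sur le
déterminant d'une intégrale bêta matricielle.

\medskip
We give a short proof of the theorem of Rouvière and Torossian on the
convolution of invariant distributions on solvable or very symmetric spaces. The
Campbell--Hausdorff formula is deformed by the monodromy of one Fuchsian
equation. The Jacobian of the deformation is the determinant of a matrix beta
integral, which is computed by two integrations by parts.
\end{abstract}

\section*{Introduction}

Kashiwara and Vergne \cite{KV} reduced the comparison of invariant convolution
on a Lie group and on its Lie algebra to two conjectural identities for the
Campbell--Hausdorff series. Rouvière \cite{Ro} adapted their method to symmetric
spaces. He settled the solvable case and, assuming the conjecture, the very
symmetric case. Torossian \cite[Théorème 3]{To} then proved both cases without
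that assumption: once corrected by the square root of its Jacobian, the
exponential map respects the convolution of invariant germs. Lie groups are very
symmetric spaces, so this result contains Duflo's isomorphism and the
convolution theorem of \cite{AST}.

\medskip
The purpose of this article is a short and self-contained proof of Torossian's
theorem, which is Theorem \ref{main} below.

\medskip
The proof in \cite{To} rests on Kontsevich's graph integrals \cite{Ko}. One can
also combine \cite{Ro} with a solution of the Kashiwara--Vergne conjecture.
Solutions have been obtained from the same integrals \cite{AM}, from Drinfeld
associators \cite{AT,AET}, from the Goldman--Turaev Lie bialgebra \cite{AN,AKKN}
and, recently, from double shuffle relations through Ecalle's flexion calculus
\cite{KM}. The hard part is always the second identity, which prescribes a trace
or a Jacobian.

The closest work, and the most direct route known to us, is that of Alekseev,
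Enriquez and Torossian \cite{AET}. They attach an explicit automorphism to an
associator, by a formula which they credit to Calaque. Working with the pentagon
equation and parenthesized braids, they show that its Jacobian is a cocycle. A
cohomology computation from \cite{AT} makes it a coboundary, which is then
expressed through the Gamma function of the associator. A separate argument
gives convergence.

\medskip
We use the same transformation for the Knizhnik--Zamolodchikov associator, up to
a dilation and a conjugation, and we compute its Jacobian directly. The one new
point is that this Jacobian is the determinant of a matrix beta integral, so that
Euler's recurrence evaluates it (Proposition \ref{jac}). This replaces the
pentagon, the braids and the cohomology. All functions are holomorphic from the
start, so no separate convergence argument is needed. We quote only textbook
results: the theorems of Ado, Lie and Campbell--Hausdorff, linear differential
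equations, and the limit and reflection formulas for $\Gamma$.

The other ideas are borrowed, and are proved again here. Proposition \ref{mono}
is a form of Drinfeld's hexagon relation \cite{Dr}. Transporting the Euler field
comes from \cite{AT} and taking real parts from \cite{AET}. Lemma \ref{trace} is
Rouvière's, and the final dilation argument is that of \cite{KV,Ro}. It is also
classical that determinants of periods are products of Gamma functions and that
difference equations compute them \cite{Va,LS,ST}.

\section{Background}

\subsection{Background on Lie series}\label{lie}

Let $\g$ be a real Lie algebra of finite dimension $d$. By Ado's theorem we
regard $\g$ as a Lie algebra of real matrices, and $\h=\g\otimes\mathbb C$ as a
Lie algebra of complex matrices. We write $\Ad_g y=gyg^{-1}$. The partial
differentials of a function $f(x,y)$ are $D_xf$ and $D_yf$, and
$w\cdot\partial_xf$ means $D_xf(w)$. The Euler field is
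$E=x\cdot\partial_x+y\cdot\partial_y$. For a function of one variable we put
$\dot\phi(x)=x\cdot\partial_x\phi$.

A \emph{Lie series} is a holomorphic germ at $0\in\h^2$ whose homogeneous Taylor
components are linear combinations of iterated brackets of $x$ and $y$.
Convergence is thus part of the definition. We need three elementary facts.

\begin{itemize}
\item[(a)] Lie series are stable under brackets, substitution and $E$. If $f$ is
a Lie series, so are $\Ad_{e^f}y=e^{\ad f}y$ and
$(Ee^f)e^{-f}=\frac{e^{\ad f}-1}{\ad f}Ef$. If $f$ has no linear term, the local
inverse of $(x,y)\mapsto(x,y+f)$ has the same form, as one sees degree by degree.
\item[(b)] A Lie series is equivariant:
$D_xf\circ\ad x+D_yf\circ\ad y=\ad f$. If $f$ has no linear term, then
$\tr\ad f=0$.
\item[(c)] If $f$ is homogeneous of degree $n$, then $D_xf$ and $D_yf$ are
associative polynomials of degree $n-1$ in $\ad x$ and $\ad y$. This follows from
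$D[f,g]=\ad f\circ Dg-\ad g\circ Df$.
\end{itemize}

\subsection{Background on the Fuchsian equation}

For $(p,q)$ near $0$ in $\h^2$, consider the matrix equation
\begin{equation}\label{ode}
F'(s)=\Big(\frac ps+\frac q{s-1}\Big)F(s).
\end{equation}
We assume that $p$, $q$ and $p+q$ have operator norm less than $1/4$. Then
$\|\ad p\|<1/2$ and $\|s^{\pm p}\|\le s^{-1/4}$ for $0<s\le1$, and likewise for
$q$.

The expression $\big(\sum a_ns^n\big)s^p$, with $a_0=1$, solves (\ref{ode})
exactly when
\[
(n-\ad p)\,a_n=-q\,(a_0+\dots+a_{n-1})\qquad(n\ge1).
\]
This determines the $a_n$, and $\|a_n\|\le1$ by induction. The substitution
$s\mapsto1-s$ exchanges $p$ and $q$. We therefore have two invertible solutions
on $(0,1)$,
\[
F_0(s)=H_0(s)\,s^p,\qquad F_1(s)=H_1(s)\,(1-s)^q,
\]
where $H_j$ is holomorphic in $(s,p,q)$ for $|s-j|<1$ and $H_j(j)=1$. Set
\[
b=b(p,q)=F_0^{-1}F_1,\qquad c=b(p,-p-q).
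\]
These matrices do not depend on $s$. Up to conventions, $b$ is the
Knizhnik--Zamolodchikov associator of \cite{Dr}.

\begin{lem}\label{group}
The matrices $F_0(s)$ and $F_1(s)$ normalize $\h$, and $\log b$ is a Lie series
without linear term. In particular $\det_\h\Ad_b=1$.
\end{lem}

\begin{pf}
Consider finite products of exponentials of linear combinations of $p$ and $q$.
The transport $F_0(s)F_0(\eps)^{-1}$ from $\eps$ to $s$ is a limit of such
products, uniformly in $(p,q)$. Moreover
\[
F_0(\eps)^{-1}\eps^p=\eps^{-p}H_0(\eps)^{-1}\eps^p=1+O(\eps^{1/2})
\]
uniformly. Hence $F_0(s)$ is a uniform limit of such products. The same holds
for its inverse, for $F_1(s)$, and so for $b$.

Each product normalizes $\h$, and its logarithm is a Lie series by the
Campbell--Hausdorff theorem. Both properties pass to the limit. For the second,
note that Taylor coefficients converge and that Lie polynomials of a given degree
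form a finite-dimensional space. Finally $b=1$ when $p=0$ or $q=0$, so there is
no linear term.
\end{pf}

\subsection{Background on symmetric spaces}

Let $(\g,\sigma)$ be a symmetric pair, with decomposition $\g=\kk\oplus\p$ into
the $+1$ and $-1$ eigenspaces of $\sigma$. The pair is \emph{solvable} if $\g$
is. It is \emph{very symmetric} if some linear automorphism of $\g$ commutes with
$\ad\g$ and exchanges $\kk$ and $\p$. Put
\[
z(x,y)=\tfrac12\log\big(e^xe^{2y}e^x\big),\qquad
J(x)=\det\nolimits_\p\frac{\sinh\ad x}{\ad x}\quad(x\in\p).
\]
The function $z$ is an odd Lie series on $\h^2$, with real coefficients. It maps
a neighbourhood of $0$ in $\p^2$ to $\p$, and there it is the series $z_{sym}$ of
\cite{To}, characterized by $\exp(x)\Exp(y)=\Exp z(x,y)$. The function $J$ is the
Jacobian of $\Exp$.

A germ of distribution $u$ at $0\in\p$ is \emph{invariant} if
$\langle u,[x,e]\cdot\partial_x\phi\rangle=0$ for all $e\in\kk$ and all test
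functions $\phi$ supported near $0$. Two germs $u$, $v$ have \emph{compatible
supports} if, in some neighbourhood of $0$,
\begin{equation}\label{supp}
\supp u\cap(-\supp v)\subset\{0\}.
\end{equation}
The usual condition \cite{AST} is $C_u\cap(-C_v)\subset\{0\}$, where $C_u$ and
$C_v$ are the tangent cones of the supports at $0$. It implies (\ref{supp}): if
nonzero points $x_n$ of the intersection tend to $0$, any limit point of
$x_n/|x_n|$ lies in $C_u\cap(-C_v)$.

\section{The monodromy method for symmetric spaces}

\subsection{Computing the Campbell--Hausdorff formula}

The symmetric product which defines $z$ appears when one goes around both finite
poles of (\ref{ode}).

\begin{prop}\label{mono}
We have
$\;e^{i\pi p}\,\big(b\,e^{2i\pi q}\,b^{-1}\big)\,e^{i\pi p}
=c\,e^{2i\pi(p+q)}\,c^{-1}$.
\end{prop}

\begin{pf}
The substitution $w=s/(s-1)$ maps $(-\infty,0)$ onto $(0,1)$ and turns
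(\ref{ode}) into the same equation for the pair $(p,-p-q)$. We have
$w=(-s)(1-s)^{-1}$ and $1-w=(1-s)^{-1}$. Since $H_0$ is unique, the two
normalized solutions of the new equation are
\[
F_-=H_0(s)(-s)^p\ \ \text{near }0,\qquad
F_-c=H_\infty(s)(1-s)^{p+q}\ \ \text{near }\infty,
\]
with $H_\infty$ holomorphic at $\infty$. A counterclockwise loop around $0$ and
$1$, based on the negative axis, therefore multiplies $F_-$ on the right by
$c\,e^{2i\pi(p+q)}c^{-1}$.

Now follow this loop in three steps. The lower half-circle from $-\frac12$ to
$\frac12$ takes $F_-$ to $F_0e^{i\pi p}$. The circle $|s-1|=\frac12$ takes
$F_0=F_1b^{-1}$ to $F_0\,b\,e^{2i\pi q}b^{-1}$. The upper half-circle from
$\frac12$ to $-\frac12$ takes $F_0$ to $F_-e^{i\pi p}$. Composing gives the
left-hand side.
\end{pf}

\subsection{Computing the Jacobian}

Put $\gamma(p)=\det_\h\Gamma(1-\ad p)$. The following computation is the heart of
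the proof.

\begin{prop}\label{jac}
For fixed $p$, the map $q\mapsto\Ad_{b(p,q)}q$ has Jacobian determinant
\[
\frac{\gamma(p)\,\gamma(q)}{\gamma(p+q)}.
\]
\end{prop}

\begin{pf}
Let $P=\ad p$, $Q=\ad q$ and $U(s)=\Ad_{F_1(s)}^{-1}$, all acting on $\h$. Then
\begin{equation}\label{U}
U'=-U\Big(\frac Ps+\frac Q{s-1}\Big).
\end{equation}
Near $1$ we have $U=(1-s)^{-Q}\big(1+O(1-s)\big)$. Near $0$ we have
$U=O(s^{-1/2})$, because $F_1=F_0b$. Hence the following integrals converge:
\[
N=\int_0^1\big(U(s)-(1-s)^{-Q}\big)\frac{ds}{1-s},\qquad
M_n=\int_0^1s^nU(s)\,ds\quad(n\ge0).
\]

\emph{The differential.} Let $\delta$ be the derivative with respect to $q$ in a
direction $\eta\in\h$. Equation (\ref{ode}) gives
$(F_1^{-1}\delta F_1)'=U\eta/(s-1)$. Subtracting the same identity for $p=0$, we
see that
\[
h(s)=F_1^{-1}\,\delta F_1-(1-s)^{-q}\,\delta\big((1-s)^q\big)
\]
satisfies $h'=-\big(U-(1-s)^{-Q}\big)\eta/(1-s)$. As $s\to1$,
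\[
h(s)=(1-s)^{-q}\,(H_1^{-1}\delta H_1)\,(1-s)^q\longrightarrow0,
\]
because $\delta H_1(1)=0$. As $s\to0$, the second term of $h$ tends to $0$, and
\[
F_1^{-1}\delta F_1=b^{-1}s^{-p}\,(H_0^{-1}\delta H_0)\,s^p\,b+b^{-1}\delta b
\longrightarrow b^{-1}\delta b,
\]
because $\delta H_0(0)=0$. Thus $b^{-1}\delta b=N\eta$, and
\[
\delta(\Ad_bq)=\Ad_b\big(\eta+[N\eta,q]\big)=\Ad_b(1-QN)\eta .
\]
By Lemma \ref{group}, the Jacobian equals $\det(1-QN)=\det(1-NQ)$.

\emph{Two integrations by parts.} From (\ref{U}) we get, for $n\ge1$,
\begin{align*}
\big(sU-(1-s)^{-Q}\big)'&=U(1-P-Q)+\frac{U-(1-s)^{-Q}}{1-s}\,Q,\\
\big(s^n(1-s)U\big)'&=s^{n-1}U(n-P)-s^nU(n+1-P-Q).
\end{align*}
Integrate over $(0,1)$. The left-hand sides give $1$ and $0$ respectively. With
$C_n=M_n(n+1-P-Q)$, we obtain
\[
1-NQ=C_0,\qquad C_n=M_{n-1}(n-P)\quad(n\ge1).
\]
Since $C_{n-1}=M_{n-1}(n-P-Q)$, it follows that for every $n$
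\begin{equation}\label{prod}
\det(1-NQ)=\det C_n\cdot\prod_{k=1}^n\frac{\det(k-P-Q)}{\det(k-P)}.
\end{equation}

\emph{The limit.} Substituting $s=1-\xi/n$ gives
\[
n^{1-Q}M_n=\int_0^n\Big(1-\frac\xi n\Big)^n\xi^{-Q}\Ad_{H_1(1-\xi/n)}^{-1}\,d\xi
\ \longrightarrow\ \int_0^\infty e^{-\xi}\xi^{-Q}\,d\xi=\Gamma(1-Q).
\]
The convergence is dominated: $\Ad_{H_1(s)}^{-1}=O(s^{-1/2})$ on $(0,1]$, so the
integrand is bounded by a constant times $e^{-\xi/2}(\xi^{1/2}+\xi^{-1/2})$.
Therefore $\det C_n\sim n^{\tr Q}\gamma(q)$.

Apply Gauss's formula $\prod_{k=1}^n(k-\mu)\sim n!\,n^{-\mu}/\Gamma(1-\mu)$ to
the eigenvalues $\mu$ of $P+Q$ and of $P$. It shows that the product in
(\ref{prod}) is equivalent to $n^{-\tr Q}\gamma(p)/\gamma(p+q)$. Letting
$n\to\infty$ in (\ref{prod}) ends the proof.
\end{pf}

\subsection{The deformation}

From now on we take $p=x/i\pi$ and $q=y/i\pi$, and we view $b$ and $c$ as
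functions of $(x,y)$. Put
\[
R(x,y)=(x,\Ad_by),\qquad \lambda(x)=\log\gamma(x/i\pi).
\]
The two propositions become
\begin{equation}\label{R}
z\circ R=\Ad_c(x+y),\qquad \log\det DR=\lambda(x)+\lambda(y)-\lambda(x+y).
\end{equation}
The map $R$ is a local biholomorphism of $\h^2$, but it need not preserve $\p^2$
or even $\g^2$. We therefore differentiate (\ref{R}) along the Euler field. This
gives linear equations, whose solutions can be averaged. Set
\[
\ell(x)=\tfrac12\log\det\nolimits_\g\frac{\sinh\ad x}{\ad x}.
\]

\begin{theo}\label{KV}
For every finite-dimensional real Lie algebra $\g$ there are even Lie series $A$
and $B$, with real coefficients, such that the field
$L=[x,A]\cdot\partial_x+[y,B]\cdot\partial_y$ satisfies
\begin{equation}\label{KV1}
(E+L)z=z
\end{equation}
and such that
\begin{equation}\label{KV2}
\tr_\g\big(D_xA\circ\ad x+D_yB\circ\ad y\big)
=\dot\ell(z)-\dot\ell(x)-\dot\ell(y).
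\end{equation}
\end{theo}

\begin{pf}
Define $A$ and $\beta$ by $A\circ R=(Ec)c^{-1}$ and $\beta\circ R=(Eb)b^{-1}$. By
Lemma \ref{group} and \S\ref{lie}(a), they are Lie series without linear term.
Let $V$ be the image of $E$ under $R$, so that $(Vf)\circ R=E(f\circ R)$ for
every function $f$. Applying $E$ to $R$ and to the first equation of (\ref{R}),
we find
\[
V=E-[y,\beta]\cdot\partial_y,\qquad Vz=z-[z,A].
\]

We compute the divergence of $V$ in two ways. As $\tr\ad\beta=0$, the formula for
$V$ gives $\operatorname{div}V=2d-\tr(D_y\beta\circ\ad y)$. The change of
variables formula gives $(\operatorname{div}V)\circ R=2d+E\log\det DR$. The
function $\dot\lambda$ is invariant under $\Ad_b$ and $\Ad_c$, so (\ref{R})
yields
\[
-\tr(D_y\beta\circ\ad y)=\dot\lambda(x)+\dot\lambda(y)-\dot\lambda(z).
\]

Now put $B=A-\beta$, so that
$E+L=V+[x,A]\cdot\partial_x+[y,A]\cdot\partial_y$. By \S\ref{lie}(b) applied to
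$z$, we have $(E+L)z=Vz+[z,A]=z$. By \S\ref{lie}(b) applied to $A$, the operator
$D_xA\circ\ad x+D_yA\circ\ad y$ has trace zero. Hence
\begin{equation}\label{KV3}
\tr\big(D_xA\circ\ad x+D_yB\circ\ad y\big)
=\dot\lambda(x)+\dot\lambda(y)-\dot\lambda(z).
\end{equation}

Since $z$ is odd, the pair $A(-x,-y)$, $B(-x,-y)$ also satisfies (\ref{KV1}), and
it satisfies (\ref{KV3}) with $\lambda(x)$ replaced by $\lambda(-x)$. The
reflection formula
\[
\Gamma\Big(1-\frac\mu{i\pi}\Big)\,\Gamma\Big(1+\frac\mu{i\pi}\Big)
=\frac\mu{\sinh\mu}
\]
gives $\frac12\big(\lambda(x)+\lambda(-x)\big)=-\ell(x)$. So the even parts of
$A$ and $B$ satisfy (\ref{KV1}) and (\ref{KV2}). Finally, $z$ and $\ell$ are real
on $\g$, so both equations still hold when the coefficients of these even parts
are replaced by their real parts.
\end{pf}

\subsection{The density function: solvable and very symmetric cases}

Integration by parts on $\p$ involves a trace over $\kk$, whereas (\ref{KV2})
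gives a trace over $\g$. The hypothesis on the pair serves only to compare the
two.

\begin{lem}[Rouvière \cite{Ro}]\label{trace}
Suppose that $(\g,\sigma)$ is solvable or very symmetric. If $n\ge1$ and
$x_1,\dots,x_{2n}\in\p$, then $\ad x_1\cdots\ad x_{2n}$ has the same trace on
$\kk$ as on $\p$.
\end{lem}

\begin{pf}
In the very symmetric case, the two restrictions are conjugate under the
automorphism which exchanges $\kk$ and $\p$. In the solvable case, put
$S=\ad x_1$ and $S'=\ad x_2\cdots\ad x_{2n}$. Both exchange $\kk$ and $\p$, so
$\tr_\p(SS')-\tr_\kk(SS')=\tr_\p[S,S']$. By Lie's theorem $S$ and $S'$ are
simultaneously triangular over $\mathbb C$. Hence $[S,S']$ is nilpotent, and its
trace on $\p$ is zero.
\end{pf}

Assume from now on that the pair is solvable or very symmetric, and restrict
everything to a neighbourhood of $0$ in $\p^2$. Being even and real, $A$ and $B$
take their values in $\kk$, so $L$ is tangent to $\p^2$. By \S\ref{lie}(c), the
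operator in (\ref{KV2}) is a series of products of the kind considered in Lemma
\ref{trace}. Therefore
\[
\theta:=\tr_\kk\big(D_xA\circ\ad x+D_yB\circ\ad y\big)
=\tfrac12\big(\dot\ell(z)-\dot\ell(x)-\dot\ell(y)\big).
\]
The lemma also gives $\ell=\log J$ on $\p$. Introduce the density function
\[
\Delta(x,y)=\frac{J^{1/2}(x)\,J^{1/2}(y)}{J^{1/2}(z(x,y))}.
\]
Since $\ell$ is invariant, $L$ kills $\ell(x)$ and $\ell(y)$. By (\ref{KV1}),
$(E+L)\ell(z)=\dot\ell(z)$. We conclude that
\begin{equation}\label{density}
(E+L)\Delta=-\theta\Delta .
\end{equation}

\subsection{Application to the convolution of invariant distributions}

\begin{theo}\label{main}
Let $(\g,\sigma)$ be a solvable or very symmetric pair. Let $u$ and $v$ be
invariant germs of distributions at $0\in\p$ whose supports are compatible. For
every test function $\Phi$ supported in a sufficiently small neighbourhood of $0$
in $\p$,
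\[
\Big\langle u(x)v(y),\
\frac{J^{1/2}(x)\,J^{1/2}(y)}{J^{1/2}(z(x,y))}\,\Phi\big(z(x,y)\big)\Big\rangle
=\big\langle u(x)v(y),\ \Phi(x+y)\big\rangle .
\]
\end{theo}

\begin{pf}
For $0\le t\le1$ put $z_t(x,y)=z(tx,ty)/t$, with $z_0=x+y$, and
\[
f_t(x,y)=\Delta(tx,ty)\,\Phi\big(z_t(x,y)\big).
\]
This function is smooth in $(t,x,y)$. We must show that $f_1$ and $f_0$ have the
same pairing with $u\otimes v$.

\emph{Supports.} Let $W_r=\{(x,y)\in\p^2:|x|<r,\ |y|<r\}$. Choose $r$ so small
that on $W_{2r}$ all our functions are defined, $u$ and $v$ are invariant, and
(\ref{supp}) holds. For $r$ small, $z_t(x,y)=0$ forces $y=-x$. This is clear for
$t=0$, and for $t>0$ it follows from $e^{2ty}=e^{-2tx}$. By (\ref{supp}), $z_t$
therefore has no zero on the compact set
\[
\Sigma=(\supp u\times\supp v)\cap\big(\overline{W_r}\setminus W_{r/2}\big).
\]
So there is $\eps>0$ with $|z_t|\ge\eps$ on $\Sigma$ for all $t\in[0,1]$. If
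$\Phi$ is supported in the open ball of radius $\eps$, each $f_t$ vanishes near
$\Sigma$. Choose $\chi\in C_c^\infty(W_r)$ equal to $1$ near
$\overline{W_{r/2}}$, and set
\[
\Psi(t)=\langle u\otimes v,\chi f_t\rangle .
\]
This number does not depend on $\chi$. The two sides of the theorem are by
definition $\Psi(1)$ and $\Psi(0)$.

\emph{The derivative.} Let $(e_j)$ be a basis of $\kk$. Write $A=\sum A^je_j$,
$B=\sum B^je_j$, $X_j=[x,e_j]\cdot\partial_x$ and $Y_j=[y,e_j]\cdot\partial_y$.
Then $L=\sum(A^jX_j+B^jY_j)$ and $\theta=\sum(X_jA^j+Y_jB^j)$.

For $t>0$ put $\varphi_t=\Delta\cdot\Phi(z/t)$, so that
$f_t(x,y)=\varphi_t(tx,ty)$. Equation (\ref{KV1}) gives
$(t\partial_t+E+L)\Phi(z/t)=0$. Together with (\ref{density}), this yields
\[
(t\partial_t+E)\varphi_t=-(L+\theta)\varphi_t
=-\sum_j\big(X_j(A^j\varphi_t)+Y_j(B^j\varphi_t)\big).
\]
Evaluate at $(tx,ty)$. The linear fields $X_j$ and $Y_j$ commute with dilations,
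so with $A_t(x,y)=A(tx,ty)/t$ and $B_t(x,y)=B(tx,ty)/t$ we get
\[
\partial_tf_t=-\sum_j\big(X_j(A^j_tf_t)+Y_j(B^j_tf_t)\big).
\]
By invariance, $u\otimes v$ vanishes on $X_j(\chi A^j_tf_t)$ and on
$Y_j(\chi B^j_tf_t)$. Hence
\[
\Psi'(t)=\sum_j\big\langle u\otimes v,\
\big((X_j\chi)A^j_t+(Y_j\chi)B^j_t\big)f_t\big\rangle .
\]
The support of $d\chi$ meets that of $u\otimes v$ only inside $\Sigma$, and $f_t$
vanishes near $\Sigma$. Thus $\Psi'(t)=0$ for $0<t\le1$, and $\Psi(1)=\Psi(0)$ by
continuity.
\end{pf}

\noindent{\bf Final remarks:}
\begin{enumerate}
\item Theorem \ref{main} holds for every symmetric pair which satisfies the
conclusion of Lemma \ref{trace}, since nothing else was used.

\item On $\p^2$ the series $A$ and $B$ take values in $[\p,\p]$, so only
invariance under this subalgebra is needed. By Lemma \ref{trace}, $\tr_\p\ad$
vanishes on $[\p,\p]$. It therefore makes no difference whether $u$ and $v$ are
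invariant as distributions or as generalized functions.

\item Condition (\ref{supp}) serves only to produce $\chi$. The same proof
applies to invariant distributions on a fixed small ball whenever the set of
$(t,x,y)\in[0,1]\times\supp u\times\supp v$ with $z_t(x,y)\in\supp\Phi$ is
compact.

\item The signs can be checked at lowest order. One has
\[
z=x+y-\tfrac16[x,[x,y]]-\tfrac13[y,[x,y]]+\cdots,\quad
A=\tfrac13[x,y]+\cdots,\quad B=\tfrac23[x,y]+\cdots,
\]
and both sides of (\ref{KV2}) begin with $\frac13\tr_\g(\ad x\ad y)$.
\end{enumerate}

\end{document}
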